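# Linked fluxes force massless particles: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchholz, Ciolli, Ruzzi and Vasselli proved that the gauge-invariant potentials of two closed two-form quantum fields can fail to commute at spacelike separation only if the theory contains massless particles. Their proof rests on the Jost–Lehmann–Dyson representation. We replace that representation by a short Laplace transform argument and obtain a self-contained proof in the same generality, with no mass gap and no Lorentz covariance assumed. We also give short proofs that these commutators are central and proportional to linking numbers.

## 1. Setting and results

Minkowski space is $\mathbb R^4$, with points $x=(x^0,\mathbf x)$ and metric $\eta=\mathrm{diag}(1,-1,-1,-1)$. We write $K\perp K'$ if every point of $K$ is spacelike to every point of $K'$.

For open $U\subset\mathbb R^4$, let $\mathcal D_n(U)$ be the space of smooth skew-symmetric rank-$n$ tensor functions with compact support in $U$. Put

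$$(\delta t)^{\mu\cdots}=\partial_\nu t^{\nu\mu\cdots},\qquad \mathcal C(U)=\{h\in\mathcal D_1(U):\delta h=0\},\qquad t_y(x)=t(x-y).$$

We use two hypotheses. Both hold in the setting of [1].

**(L) Closed local fields.** $\mathfrak P$ is a unital $*$-algebra generated by smeared fields $\Phi(t)$, which are linear in the compactly supported test function $t$. Among them are two hermitian fields $F,G$ on $\mathcal D_2(\mathbb R^4)$ with $F(\delta t)=G(\delta t)=0$ for all $t\in\mathcal D_3(\mathbb R^4)$. Both $F(f)$ and $G(f)$ commute with every generator $\Phi(t)$ such that $\operatorname{supp}t\perp\operatorname{supp}f$.

By the Poincaré lemma for compact supports, every $h\in\mathcal C(\mathbb R^4)$ equals $\delta f$ for some $f\in\mathcal D_2(\mathbb R^4)$, and $f$ is unique up to a term $\delta t$. Hence

$$A(\delta f)=F(f),\qquad B(\delta f)=G(f)$$

defines the *intrinsic vector potentials* $A,B$ on $\mathcal C(\mathbb R^4)$. In general $f$ cannot be supported near $\operatorname{supp}h$, so $A$ and $B$ need not commute at spacelike separation.

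**(V) Vacuum representation.** $\mathfrak P$ is represented on the dense domain $\mathfrak P\Omega$ of a Hilbert space, and the matrix elements of the fields are distributions. There is a continuous unitary representation $T(x)=\int e^{ipx}\,dE(p)$ of the translations with $T(x)\Phi(t)T(-x)=\Phi(t_x)$. The spectral measure $E$ is supported in the closed forward light cone. The invariant vectors are the multiples of the unit vector $\Omega$.

Here $px=p_\mu x^\mu$. We read $\langle\Omega,X\Psi\rangle$ as $\langle X^*\Omega,\Psi\rangle$ when $\Psi$ is outside the domain. Let $\Pi(\Delta)$ be the spectral projections of the mass operator $\int\sqrt{p^2}\,dE(p)$. Then

$$\Pi_0=\Pi(\{0\})-|\Omega\rangle\langle\Omega|$$

is the projection onto the massless particle states.

**Theorem 1 (main theorem).** *Assume (L) and (V). Let $h,k\in\mathcal C(\mathbb R^4)$ with $\operatorname{supp}h\perp\operatorname{supp}k$. For every Borel set $\Delta\subset(0,\infty)$,*

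$$\langle\Omega,A(h)\Pi(\Delta)B(k)\Omega\rangle=\langle\Omega,B(k)\Pi(\Delta)A(h)\Omega\rangle. \tag{1}$$

*Moreover,*

$$[A(h),B(k)]=\big(\langle\Omega,A(h)\Pi_0B(k)\Omega\rangle-\langle\Omega,B(k)\Pi_0A(h)\Omega\rangle\big)\,1. \tag{2}$$

*In particular, $[A(h),B(k)]=0$ unless the theory contains massless particles.*

A *loop* is a closed piecewise $C^1$ curve $\gamma:[0,1]\to\mathbb R^4$. For a scalar test function $s$, its *loop function* is

$$l_{s,\gamma}(x)=\int_0^1 s(x-\gamma(u))\,\dot\gamma(u)\,du,\qquad l_{s,\gamma}\in\mathcal C(\mathbb R^4).$$

Let $\gamma_1\perp\gamma_2$ be loops. Call $(s_1,s_2)$ *admissible* if $\int s_i=1$ and $\operatorname{supp}s_i\subset O_i$, where the $O_i$ are open balls about the origin with $O_1+\gamma_1\perp O_2+\gamma_2$. The projections of $\gamma_1,\gamma_2$ to $\mathbb R^3$ are disjoint. Let $L(\gamma_1,\gamma_2)$ be their Gauss linking number.

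**Theorem 2.** *Assume (L).*

*(a) If $h,k\in\mathcal C(\mathbb R^4)$ and $\operatorname{supp}h\perp\operatorname{supp}k$, then $[A(h_y),B(k_y)]$ is independent of $y$ and lies in the centre of $\mathfrak P$.*

*(b) There is a hermitian central element $Z_{A,B}=-Z_{B,A}$ such that, for all loops $\gamma_1\perp\gamma_2$ and all admissible $(s_1,s_2)$,*

$$[A(l_{s_1,\gamma_1}),B(l_{s_2,\gamma_2})]=i\,L(\gamma_1,\gamma_2)\,Z_{A,B}.$$

Our normalisation of $\delta$ differs from that of [1], which only rescales $A$ and $B$. The sign convention in $l_{s,\gamma}$ is that of [3].

## 2. Previous proofs and what is new

**Previous work.** Roberts [4] found the basic example of a non-zero commutator, given by the free electromagnetic field and its Hodge dual. The theorems are due to Buchholz, Ciolli, Ruzzi and Vasselli [1], building on [2, 3]. Theorem 1 is their main result, Proposition 4.1. Theorem 2 consists of their Propositions 2.2 and 3.3. The latter assumes in addition that distinct points of each single loop are mutually spacelike.

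Their proof of Theorem 1 inserts a function of the mass into the vacuum commutator of two local fields. The hard step is that this insertion preserves locality. They obtain it from the Jost–Lehmann–Dyson representation [5, 6], through [7, Lemma 6.2]. The usual proof of that representation extends the commutator to a solution of a higher-dimensional wave equation and applies uniqueness theorems of Asgeirsson type; see [8] for an account.

Benedetti, Casini and Magán [9] later derived the existence of a massless particle by classifying the tensor structures in the Källén–Lehmann representation. Their argument covers other dimensions and form degrees. It needs Lorentz covariance, which Theorem 1 does not assume.

**What is new.** We keep from [1] the ideas of inserting a function of the mass and of translating the commutator to spacelike infinity. The simplifications are as follows.

1. *The Jost–Lehmann–Dyson representation is removed.* Lemma 3 proves the hard step directly from one inequality, (4), and the identity theorem in one complex variable. Statements of this kind are known consequences of the representation, but I have not found this proof in the literature. A related idea appears in Longo and Witten [10]: bounded analytic functions of a lightlike momentum respect localisation in a half-line.
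2. *One lemma gives all the invariance properties.* Lemma 4 replaces the causal Poincaré lemma of [2], Lemmas 2.1, 3.1 and 3.2 of [1], and their constructions of primitives. It uses textbook Poincaré duality, which [3] applies to loop-shaped regions.
3. *Alexander duality is removed.* We reduce the linking formula to one pair of squares, using dual lattices as in lattice gauge theory. This also removes the extra assumption on the individual loops.

No result of [1, 2, 3] and no structure theorem of axiomatic field theory is used. Sections 3 and 4 prove Theorem 1. Section 5 is needed only for Theorem 2(b).

## 3. Massive states do not contribute

Let $\Sigma=\{p:p^2\ge0\}$ be the union of the closed forward and backward cones. For a finite complex measure $\nu$, write $\hat\nu(x)=\int e^{ipx}\,d\nu(p)$.

**Lemma 3.** *Let $\nu$ be a finite complex Borel measure on $\Sigma$ such that $\hat\nu$ vanishes on the wedge $\{x^1\ge|x^0|\}$. Then $\int\varphi(p^2)\,d\nu=0$ for every bounded Borel function $\varphi$.*

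*Proof.* Put $p_\pm=p_0\pm p_1$, $q=(p_2,p_3)$ and $\tau=p_+p_-$. On $\Sigma$ we have $\tau=p^2+|q|^2\ge0$. The wedge consists of the points $(u-v,\,u+v,\,z)$ with $u,v\ge0$ and $z\in\mathbb R^2$. So the hypothesis reads

$$\int e^{iup_+}\,e^{-ivp_-}\,e^{iq\cdot z}\,d\nu=0\qquad(u,v\ge0,\ z\in\mathbb R^2).$$

Fix $\varepsilon>0$. Multiply by $(uv)^ne^{-\varepsilon(u+v)}$ and integrate over $u,v\ge0$. By Fubini's theorem,

$$\int w^{-n-1}e^{iq\cdot z}\,d\nu=0\quad(n=0,1,2,\dots),\qquad w:=(\varepsilon-ip_+)(\varepsilon+ip_-). \tag{3}$$

On $\Sigma$,

$$\operatorname{Re}w=\varepsilon^2+\tau\ge\varepsilon^2. \tag{4}$$

Hence $\lambda\mapsto\int(\lambda+w)^{-1}e^{iq\cdot z}\,d\nu$ is holomorphic for $\operatorname{Re}\lambda>-\varepsilon^2$. By (3), all its derivatives at $0$ vanish, so it vanishes identically. For $\lambda>0$ the integrand is bounded by $1/\lambda$. Letting $\varepsilon\to0$ therefore gives

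$$0=\int\frac{e^{iq\cdot z}}{\lambda+\tau}\,d\nu=\int_0^\infty e^{-\lambda t}\Big(\int e^{-t\tau+iq\cdot z}\,d\nu\Big)\,dt\qquad(\lambda>0).$$

The inner integral is bounded and continuous in $t$, so it vanishes by uniqueness of the Laplace transform. As a function of $(t,z)$, it is the Laplace–Fourier transform of the image of $\nu$ under $p\mapsto(\tau,q)$. This image measure is therefore zero. Since $p^2=\tau-|q|^2$ is a function of $(\tau,q)$, the lemma follows. ∎

The lemma has a simple interpretation. The operator $\partial_1^2-\partial_0^2+\lambda$ is a Klein–Gordon operator in which $x^1$ plays the role of time, so its retarded Green function is supported in the wedge. Its symbol $\lambda+\tau$ has no zeros on $\Sigma$.

**Proof of (1).** For $X,Y\in\mathfrak P$, define a finite complex measure on $\Sigma$ by

$$\mu_{X,Y}(S)=\langle\Omega,XE(S)Y\Omega\rangle-\langle\Omega,YE(-S)X\Omega\rangle .$$

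It is bilinear in $X,Y$, and $\hat\mu_{X,Y}(x)=\langle\Omega,[X,T(x)YT(-x)]\Omega\rangle$.

*Step 1: local fields.* We claim that, for bounded Borel $\varphi$,

$$\int\varphi(p^2)\,d\mu_{F(f),G(g)}=0\qquad\text{if }\operatorname{supp}f\perp\operatorname{supp}g. \tag{5}$$

The open wedges $W_{\mathbf n}=\{\mathbf n\cdot\mathbf x>|x^0|\}$, with $|\mathbf n|=1$, cover the set of spacelike vectors. In particular they cover the compact set $\operatorname{supp}g-\operatorname{supp}f$. After splitting $f$ and $g$ by sufficiently fine finite partitions of unity, we may assume that this set lies in a single $W_{\mathbf n}$.

Since $W_{\mathbf n}+\overline{W_{\mathbf n}}\subset W_{\mathbf n}$, locality gives $[F(f),G(g_x)]=0$ for all $x\in\overline{W_{\mathbf n}}$. Choose spatial coordinates with $\mathbf n$ as the first axis. Lemma 3 then gives (5).

*Step 2: derivatives of the potentials are local fields.* Let $e_0,\dots,e_3$ be the standard basis, and put $(e_a\wedge h)^{\nu\mu}=e_a^\nu h^\mu-e_a^\mu h^\nu$. Since $\delta h=0$,

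$$\partial_ah=\delta(e_a\wedge h),\qquad \operatorname{supp}(e_a\wedge h)\subset\operatorname{supp}h. \tag{6}$$

This is Cartan's formula. It gives $A(\partial_ah)=F(e_a\wedge h)$, and likewise $B(\partial_bk)=G(e_b\wedge k)$.

Put $\mu=\mu_{A(h),B(k)}$, so that

$$\hat\mu(x-y)=\langle\Omega,[A(h_y),B(k_x)]\Omega\rangle .$$

The right side can be differentiated in $x$ and $y$ because the fields are distributions. Apply $\sum_{a,b}\eta^{ab}\,\partial_{y^a}\partial_{x^b}$ and compare Fourier transforms:

$$p^2\,\mu=\sum_{a,b}\eta^{ab}\,\mu_{F(e_a\wedge h),\,G(e_b\wedge k)}. \tag{7}$$

*Step 3: divide by $p^2$.* By (6), statement (5) applies to every term on the right of (7). Let $S=\{p\in\Sigma:\sqrt{p^2}\in\Delta\}$. Then

$$\int_S\frac{p^2}{\lambda+p^2}\,d\mu=0\qquad(\lambda>0).$$

As $p^2>0$ on $S$, dominated convergence for $\lambda\to0$ gives $\mu(S)=0$. Since $E(S)=E(-S)=\Pi(\Delta)$, this is (1). ∎

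## 4. The commutator is central, and a number in the vacuum

For $h\in\mathcal C(U)$, the *periods of $h$ in $U$* are the numbers $\int h^\mu\alpha_\mu\,d^4x$, where $\alpha$ runs through the smooth closed one-forms on $U$. We use the following standard fact.

> **Poincaré duality.** Let $U\subset\mathbb R^4$ be open. A function $h\in\mathcal C(U)$ lies in $\delta\mathcal D_2(U)$ if and only if its periods in $U$ vanish.

Contraction with $d^4x$ turns $h$ into a closed three-form with compact support. The statement is then the non-degeneracy of the de Rham pairing between $H^3_c(U)$ and $H^1(U)$ [11, §5.12].

**Lemma 4.** *Assume (L). Let $U\perp V$ be open sets, $h\in\mathcal C(U)$ and $k\in\mathcal C(V)$. Then $[A(h),B(k)]$ depends only on the periods of $h$ in $U$ and of $k$ in $V$.*

*Proof.* By bilinearity and symmetry, it suffices to show that the commutator is zero when the periods of $h$ vanish. In that case $A(h)=F(f)$ with $f\in\mathcal D_2(U)$.

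We show that $[F(f),B(k)]=0$ for every $f\in\mathcal D_2(U)$. By a partition of unity, we may assume that $f$ is supported in a closed double cone $D\subset U$. With the origin at its centre, $D$ and its spacelike complement are

$$D=\{|x^0|+|\mathbf x|\le r\},\qquad D'=\{|\mathbf x|>|x^0|+r\}\supset V.$$

The set $D'\cong S^2\times\mathbb R^2$ is simply connected, so every closed one-form on it is a gradient. Since $\delta k=0$, the periods of $k$ in $D'$ vanish. Hence $B(k)=G(g)$ with $g\in\mathcal D_2(D')$, and this commutes with $F(f)$ by locality. ∎

**Proof of Theorem 2(a).** Choose open neighbourhoods $U\perp V$ of the compact supports of $h$ and $k$. For small $y$ we have $h_y\in\mathcal C(U)$. Its periods do not depend on $y$, because by (6) the derivatives $\partial_{y^a}h_y=-\delta(e_a\wedge h_y)$ have zero periods. The same holds for $k_y$ in $V$.

By Lemma 4, $y\mapsto[A(h_y),B(k_y)]$ is constant near $0$. The same argument applies near every point, so this map is constant on $\mathbb R^4$.

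Write $h=\delta f$ and $k=\delta g$. The commutator equals $[F(f_y),G(g_y)]$ for every $y$. Any given generator of $\mathfrak P$ commutes with $F(f_y)$ and $G(g_y)$ when $y=(0,\mathbf y)$ is large. So the commutator is central. ∎

**Proof of (2).** Let $K=[A(h),B(k)]$. By Theorem 2(a), the vector $K\Omega$ is translation invariant, so $K\Omega=c\,\Omega$ for some number $c$. Since $K$ is central, $KX\Omega=XK\Omega=c\,X\Omega$ for all $X\in\mathfrak P$. Thus $K=c\,1$, with $c=\langle\Omega,K\Omega\rangle$.

In both terms of $\langle\Omega,K\Omega\rangle$, insert between the two factors

$$1=|\Omega\rangle\langle\Omega|+\Pi_0+\Pi((0,\infty)).$$

The vacuum contributions cancel, and the massive contributions cancel by (1). What remains is (2). This completes the proof of Theorem 1. ∎

## 5. Linking numbers

We prove Theorem 2(b). We use the elementary properties of the Gauss linking number in $\mathbb R^3$. It is symmetric, additive in each cycle, invariant under homotopies through disjoint pairs, and equal to $\pm1$ on a Hopf link.

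*Step 1: homotopy invariance.* Let $s$ be supported in an open ball $O$ about the origin, with $\int s=1$. If $\alpha$ is a closed one-form on an open set containing $O+\gamma$, then

$$\int l_{s,\gamma}^\mu\,\alpha_\mu\,d^4x=\int s(y)\Big(\oint_{\gamma+y}\alpha\Big)\,d^4y=\oint_\gamma\alpha, \tag{8}$$

because $\gamma+y$ is homotopic to $\gamma$ in $O+\gamma$ for every $y\in O$.

Let $(s_1,s_2)$ be admissible for $\gamma_1\perp\gamma_2$, and put $U_i=O_i+\gamma_i$. Replace $\gamma_i$ by any loop that is uniformly close enough to it, and $s_i$ by any function of integral $1$ supported close enough to the origin. The new loop is homotopic to $\gamma_i$ in $U_i$ along straight segments. By (8), the periods of the loop function in $U_i$ do not change.

By Lemma 4, the commutator

$$C(\gamma_1,\gamma_2):=[A(l_{s_1,\gamma_1}),B(l_{s_2,\gamma_2})]$$

is therefore independent of the admissible pair $(s_1,s_2)$, and it is locally constant in the loops for the uniform topology. In particular $C$, like $L$, is invariant under homotopies through spacelike separated pairs of loops.

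*Step 2: reduction to squares.* Scaling the time coordinates of both loops to zero preserves spacelike separation. So we may take $\gamma_1,\gamma_2$ to be disjoint loops in $\mathbb R^3$. By uniform approximation with small $\varepsilon$, we may further assume that $\gamma_1$ runs along edges of the lattice $\varepsilon\mathbb Z^3$ and $\gamma_2$ along edges of the dual lattice $\varepsilon(\mathbb Z+\frac12)^3$.

As a one-chain, each closed lattice path is a finite sum of boundaries of oriented elementary squares of its lattice. Edges of the two lattices are at distance at least $\varepsilon/2$. So one pair $(s,s)$ with small support is admissible for all the pairs of loops involved. Since $l_{s,\gamma}$ is additive in the chain $\gamma$, both $C$ and $L$ are additive in each loop.

It therefore suffices to treat $\gamma_i=\partial Q_i$, where $Q_1$ is a closed elementary square of the lattice and $Q_2$ is one of the dual lattice.

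*Step 3: squares.* If $Q_1\cap Q_2=\emptyset$, shrink each boundary to a point within its own square. This gives $C=0$ and $L=0$.

Suppose that the squares meet. After a rotation, translation and dilation, $\varepsilon=1$ and $Q_1=[0,1]^2\times\{0\}$. The dual squares meeting $Q_1$ are the four that contain the edge $\{(\frac12,\frac12)\}\times[-\frac12,\frac12]$. Quarter turns about this edge permute them transitively and preserve $Q_1$. Hence an orientation-preserving similarity of $\mathbb R^3$ carries $(Q_1,Q_2)$ to the fixed pair

$$Q_1^*=[0,1]^2\times\{0\},\qquad Q_2^*=[\tfrac12,\tfrac32]\times\{\tfrac12\}\times[-\tfrac12,\tfrac12].$$

These similarities form a path-connected group, so they preserve $C$ and $L$ by Step 1.

The boundaries $\partial Q_1^*$ and $\partial Q_2^*$ form a Hopf link. Orient them so that $L=1$, and define

$$Z_{A,B}=-i\,C(\partial Q_1^*,\partial Q_2^*).$$

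Reversing one loop changes the sign of both $C$ and $L$. Thus $C=iL\,Z_{A,B}$ for all pairs of oriented squares, and by Step 2 for all loops.

The element $Z_{A,B}$ is central by Theorem 2(a). Choosing $s$ real shows that it is hermitian. Finally $Z_{B,A}=-Z_{A,B}$, because the commutator is antisymmetric and $L$ is symmetric. ∎
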